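# A short proof of the Barwick–Jackson characterisation of translation hyperovals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwick and Jackson characterised the translation hyperovals of $\mathrm{PG}(2,q^2)$ by four axioms on the planes of $\mathrm{PG}(4,q)$. We give a short proof of their theorem for every even $q>2$, using only parallelograms and $2\times2$ matrices. We also show, separately, that the fourth axiom follows from the other three.

## 1. Introduction

Let $\Sigma_\infty$ be a hyperplane of $\mathrm{PG}(4,q)$, and call the points outside it *affine*. A line spread $\mathcal S$ of $\Sigma_\infty$ defines the Bruck–Bose plane $\mathcal P(\mathcal S)$ [2]. Its affine points are those of $\mathrm{PG}(4,q)$. Its affine lines are the planes meeting $\Sigma_\infty$ in a line of $\mathcal S$, and the points of its line at infinity $\ell_\infty$ are the lines of $\mathcal S$. If the affine space is identified $\mathbb F_q$-linearly with $\mathbb F_{q^2}^{\,2}$, then the one-dimensional $\mathbb F_{q^2}$-subspaces form a regular spread, and its plane is $\mathrm{PG}(2,q^2)$ with the usual coordinates.

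A *$k$-arc* is a set of $k$ points of a plane, no three collinear. A *hyperoval* of $\mathrm{PG}(2,q^2)$ is a $(q^2+2)$-arc. A hyperoval with two points on $\ell_\infty$ is a *translation hyperoval* if a group of translations acts transitively on its affine points.

**Theorem 1** (Barwick and Jackson [1]). *Let $q>2$ be even. Let $\mathcal C$ be a set of $q^2$ affine points of $\mathrm{PG}(4,q)$, called $\mathcal C$-points. Suppose that a set of planes, called $\mathcal C$-planes, satisfies the following.*

- **(A1)** *Each $\mathcal C$-plane meets $\mathcal C$ in a $q$-arc.*
- **(A2)** *Any two distinct $\mathcal C$-points lie in a unique $\mathcal C$-plane.*
- **(A3)** *Each affine point not in $\mathcal C$ lies in exactly one $\mathcal C$-plane.*
- **(A4)** *Every plane meeting $\mathcal C$ in at least three points either meets $\mathcal C$ in exactly four points or is a $\mathcal C$-plane.*

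*Then there is a regular spread $\mathcal S$ of $\Sigma_\infty$ such that, in $\mathcal P(\mathcal S)\cong\mathrm{PG}(2,q^2)$, the $\mathcal C$-points and two points of $\ell_\infty$ form a translation hyperoval.*

### Previous proofs

I know of two earlier approaches.

The proof in [1] completes each $q$-arc to a hyperoval by a theorem of Tallini, and shows that the added points fill two lines of $\Sigma_\infty$. It then uses the Klein correspondence to obtain a $(q+1)$-arc of $\mathrm{PG}(3,q)$, applies the Casse–Glynn classification of such arcs [3], and recovers $\mathcal C$ in coordinates.

D'haeseleer and Van de Voorde [4] generalised the characterisation to $\mathrm{PG}(2k,q)$. Their main theorem, stated for $q\ge16$, concerns $q^k$ affine points that determine $q^k-1$ directions, with $0$, $1$, $3$ or $q-1$ of these directions on each line. They show that the directions form an $\mathbb F_2$-linear set, and then that this set is of pseudoregulus type. They also rely on the classification of such linear sets in [6].

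### What is new

1. Section 2 proves Theorem 1 in full by elementary linear algebra. It uses no theorem on arcs, ovals or linear sets, and no analysis of the configuration in $\Sigma_\infty$. The main point is that $\mathcal C$ is a Cartesian square $A\times A$, and that the $\mathcal C$-planes through one point supply $q$ matrices preserving $A$. These matrices determine $A$.
2. Section 3 shows that (A1)–(A3) imply (A4), so that (A4) can be deleted from the theorem. To my knowledge this has not been observed before. It is not needed for Section 2.

Several ingredients have antecedents. Quadrangles with their diagonal points at infinity appear in [1], and the idea of proving $\mathbb F_2$-linearity before finding coordinates is in [4]. Writing complementary subspaces as graphs of matrices is the standard spread-set construction [2]. The conclusion of Step 3 below also follows from Payne's classification of translation ovals [7], and the diagonalisation of the stabiliser of a scattered subspace is studied by Longobardi and Zanella [5]. We prove what we need directly and use none of these results.

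## 2. Proof of Theorem 1

Put $F=\mathbb F_q$, where $q=2^h$. Identify the affine space with $V=F^4$, taking a $\mathcal C$-point as origin. Points, lines and planes of $V$ are understood in the affine sense. Two facts are immediate.

**(F1)** *No three $\mathcal C$-points are collinear.* Otherwise the $\mathcal C$-plane through two of them would violate (A1).

**(F2)** *Two distinct $\mathcal C$-planes share at most one point of $V$, and such a point lies in $\mathcal C$.* Indeed, all common points lie in $\mathcal C$ by (A3), so there is at most one by (A2).

By (A1) and (A2), the origin lies in $(q^2-1)/(q-1)=q+1$ of the $\mathcal C$-planes, say $U_0,\dots,U_q$. These are two-dimensional subspaces, and by (F2) they are pairwise complementary.

### Step 1. $\mathcal C$ is an additive group

**(F3)** *If four distinct $\mathcal C$-points $a,b,c,d$ are coplanar but not in a common $\mathcal C$-plane, then $a+b+c+d=0$.*

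The lines $ab$ and $cd$ lie in distinct $\mathcal C$-planes. By (F2), a common point of these lines would lie in $\mathcal C$, contrary to (F1). Hence $ab\parallel cd$, and likewise $ac\parallel bd$. So $d=b+c-a$, which proves (F3) since the characteristic is $2$.

Now let $a,b\in\mathcal C$. We show that $a+b\in\mathcal C$, and we may assume that $0,a,b$ are distinct.

Suppose first that no $U_i$ contains both $a$ and $b$. By (A4), the plane through $0,a,b$ contains a fourth $\mathcal C$-point. By (F3), this point is $a+b$.

Suppose instead that $a,b\in U_i$, and choose $c\in\mathcal C\setminus U_i$. The first case gives $a+c\in\mathcal C\setminus U_i$, and then $a+b+c\in\mathcal C$. No $U_j$ contains both $c$ and $a+b+c$, since it would contain both $c\notin U_i$ and the nonzero vector $a+b\in U_i$. So the first case applies once more and gives $a+b\in\mathcal C$.

### Step 2. $\mathcal C=A\times A$, and at least $q$ matrices preserve $A$

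Since $U_0,U_1,U_q$ are pairwise complementary, we can write $V=F^2\times F^2$ with
$$U_0=F^2\times 0,\qquad U_q=0\times F^2,\qquad U_1=\{(u,u):u\in F^2\}.$$
Each $U_i$ with $i<q$ is complementary to $U_q$, so it is the graph $\{(u,M_iu):u\in F^2\}$ of a $2\times2$ matrix $M_i$. In particular $M_1=I$.

Write $\mathcal C\cap U_0=A\times0$ and $\mathcal C\cap U_q=0\times B$. By Step 1, $A$ and $B$ are additive groups of order $q$, and $A\times B\subseteq\mathcal C$. Comparing sizes gives $\mathcal C=A\times B$. The graph of $M_i$ contains $q$ points of $A\times B$, so $M_iA\subseteq B$. Taking $i=1$ gives $A=B$.

Thus $\mathcal C=A\times A$, and the ring
$$R=\{M\in F^{2\times2}:MA\subseteq A\}$$
contains the $q$ distinct matrices $M_0,\dots,M_{q-1}$. By (F1), every line of $F^2$ contains at most two points of $A$.

### Step 3. In a suitable basis, $A=\{(t,t^\sigma):t\in F\}$ for an automorphism $\sigma$ of $F$

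If $q=4$, then both $A$ and $\{(t,t^2):t\in F\}$ have the form $\{0,a,b,a+b\}$ with $a,b$ a basis of $F^2$. The claim follows.

Let $q>4$. If some $M\in R$ had rank one, its kernel and image would be lines, and we would have
$$q=|A\cap\ker M|\cdot|MA|\le 2\cdot2.$$
So every nonzero element of $R$ is invertible. Fix a nonzero $a\in A$. The additive map $R\to A$, $M\mapsto Ma$, is then injective. Since $|R|\ge q$, we get
$$|R|=q,\qquad A=Ra.$$
The set $R\setminus\{0\}$ is closed under multiplication, so it is a subgroup of $\mathrm{GL}_2(F)$ of order $q-1$. Hence each $M\in R$ satisfies $M^q=M$. As $X^q-X$ splits over $F$ into distinct linear factors, each $M\in R$ is diagonalisable over $F$.

Since $Ra$ is not contained in a line, some $D\in R$ is not scalar. Choose a basis in which $D=\operatorname{diag}(\lambda,\mu)$, where $\lambda\ne\mu$. For every $M=(m_{ij})\in R$,
$$DM+MD=(\lambda+\mu)\begin{pmatrix}0&m_{12}\\ m_{21}&0\end{pmatrix}\in R.$$
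In characteristic $2$, a diagonalisable $2\times2$ matrix of trace zero is scalar. Hence $m_{12}=m_{21}=0$, and all elements of $R$ are diagonal.

Each of the two diagonal entries now defines a ring homomorphism $R\to F$. It is injective because nonzero elements of $R$ are invertible, and hence bijective because $|R|=q$. Therefore
$$R=\{\operatorname{diag}(t,t^\sigma):t\in F\}$$
for some automorphism $\sigma$ of $F$. Both coordinates of $a$ are nonzero, since $Ra$ is not contained in a line. Rescaling the basis vectors makes $a=(1,1)$, and the claim follows from $A=Ra$.

### Step 4. The spread and the hyperoval

The line $\{(t,t):t\in F\}$ contains at most two points of $A$, so $\sigma$ fixes only $0$ and $1$. Thus $t^\sigma=t^{2^n}$ with $\gcd(n,h)=1$. If $n$ is even, then $h$ is odd and we replace $n$ by $n+h$. Now $\gcd(n,2h)=1$, so $z\mapsto z^{2^n}$ extends $\sigma$ to an automorphism of $E=\mathbb F_{q^2}$ that still fixes only $0$ and $1$. We call it $\sigma$ too.

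Choose $\tau\in E\setminus F$. Then also $\tau^\sigma\notin F$. Using the basis of Step 3 in both factors of $V$, define an $F$-linear bijection $V\to E^2$ by
$$\big((x_1,x_2),(y_1,y_2)\big)\longmapsto(x_1+y_1\tau,\;x_2+y_2\tau^\sigma).$$
It sends $\big((s,s^\sigma),(t,t^\sigma)\big)$ to $\big(s+t\tau,(s+t\tau)^\sigma\big)$. So it carries $\mathcal C=A\times A$ onto
$$G=\{(z,z^\sigma):z\in E\}.$$
Let $\mathcal S$ be the regular spread formed by the preimages of the one-dimensional $E$-subspaces of $E^2$. Our map identifies the affine part of $\mathcal P(\mathcal S)$ with the affine plane $E^2$.

Each horizontal or vertical line of $E^2$ meets $G$ exactly once. Any other line has an equation $y=mx+c$ with $m\neq0$. The additive map $z\mapsto z^\sigma+mz$ has kernel of order at most $2$, because the ratio of two nonzero elements of the kernel is fixed by $\sigma$. So such a line meets $G$ at most twice.

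Hence $G$, together with the points at infinity of the two axes, is a hyperoval. The translations by elements of $G$ preserve it and act transitively on $G$. This proves Theorem 1. $\qquad\blacksquare$

## 3. Complements

### The fourth axiom is redundant

**Proposition 2.** *Let $q>2$ be even, and let $\mathcal C$ be a set of $q^2$ affine points of $\mathrm{PG}(4,q)$. Then* (A1)–(A3) *imply* (A4).

*Proof.* The proofs of (F1), (F2) and (F3) did not use (A4). By (A1) and (A2), the $\mathcal C$-points and $\mathcal C$-planes form a $2$-$(q^2,q,1)$ design, that is, an affine plane of order $q$. So the $\mathcal C$-planes fall into classes of size $q$, each of which partitions $\mathcal C$. By (F2), planes in the same class are disjoint in $V$, and planes in different classes meet in exactly one point, which lies in $\mathcal C$.

*Claim: the planes of a class $K$ are translates of one another.*

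Fix $\alpha\in K$. The $q+1$ solids (affine $3$-spaces) containing $\alpha$ partition $V\setminus\alpha$. Say that $\beta\in K\setminus\{\alpha\}$ *occupies* such a solid if the solid contains a $\mathcal C$-point of $\beta$.

No solid is occupied by two different planes. Otherwise, take a $\mathcal C$-point of each in that solid. The $\mathcal C$-plane through these two points is not in $K$, so it meets $\alpha$ in a third $\mathcal C$-point. By (F1) it lies in the solid, so it shares a line with $\alpha$, contrary to (F2).

A translate of $\alpha$ occupies one solid. Any other $\beta\in K$, being disjoint from $\alpha$, lies in none of the solids. It therefore meets each of them in at most a line, and so occupies at least $q/2$ of them. If the claim fails, then $(q-2)+q/2\le q+1$, which forces $q=4$.

Suppose then that $q=4$ and the claim fails. Since $2+2+2>5$, every plane of $K$ has another translate in $K$. So $K=\{\alpha,\alpha',\beta,\beta'\}$, with direction spaces $U,U,W,W$ and $U\ne W$. As $\alpha\cap\beta=\emptyset$, the space $X=U\cap W$ has dimension one.

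Of the five solids containing $\alpha$, one is occupied by $\alpha'$, and two each by $\beta$ and $\beta'$. The solid $\alpha+W$ meets neither $\beta$ nor $\beta'$, since it would otherwise contain that plane. Hence $\alpha'\subset\alpha+W$. Symmetrically, $\beta'\subset\beta+U$. The two solids $\alpha+W$ and $\beta+U$ are parallel and disjoint.

Each solid occupied by $\beta$ meets $\beta$ in a line of direction $X$ containing two $\mathcal C$-points. By symmetry, the $\mathcal C$-points in each plane of $K$ form two pairs, each spanning a line of direction $X$. By (F3), pairs in different planes of $K$ have the same difference. So all eight pairs have the same difference $x\ne0$, and $\mathcal C+x=\mathcal C$.

Let $a\in\mathcal C\cap\alpha$ and $a'\in\mathcal C\cap\alpha'$. The $\mathcal C$-plane $\gamma$ through them meets $\beta$ and $\beta'$ in $\mathcal C$-points $b$ and $b'$. The lines $aa'$ and $bb'$ of $\gamma$ lie in disjoint solids, so they are parallel. Thus the $\mathcal C$-points $a+x,\,a'+x,\,b,\,b'$ are coplanar. They are not in a common $\mathcal C$-plane, because $a+x\in\alpha\setminus\{a\}$ does not lie in $\gamma$. By (F3),
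$$a=a'+b+b'\in a'+\beta+\beta'.$$
Fixing $a'$ and varying $a$, we see that the arc $\mathcal C\cap\alpha$ lies in one coset of $W$. Hence $U=W$, a contradiction. The claim is proved.

Now let $\pi$ be a plane that contains three $\mathcal C$-points and is not a $\mathcal C$-plane. Choose the origin so that these points are $0,a,b$. Let $U_1$ be the $\mathcal C$-plane through $0,a$ and $U_2$ the one through $0,b$, so that $V=U_1\oplus U_2$.

For $u\in\mathcal C\cap U_1$ and $v\in\mathcal C\cap U_2$, the claim shows that $u+U_2$ and $v+U_1$ are $\mathcal C$-planes. Their common point $u+v$ lies in $\mathcal C$ by (F2). Comparing sizes gives
$$\mathcal C=(\mathcal C\cap U_1)+(\mathcal C\cap U_2).$$
By (F1), the plane $\pi=Fa\oplus Fb$ therefore meets $\mathcal C$ in exactly $\{0,a,b,a+b\}$. $\qquad\blacksquare$

### The converse

The converse, also proved in [1], is short in the notation of Step 4. Let $\sigma$ be any automorphism of $E$ with fixed field $\mathbb F_2$, and let $\mathcal C=G$. As $\mathcal C$-planes take the sets $L\times L^\sigma$, where $L$ runs over the affine $F$-lines of $E$.

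A point $(x,y^\sigma)$ lies in $L\times L^\sigma$ exactly when $x,y\in L$. This gives (A2) and (A3). It also gives (A1), since $G$ is an arc and every $F$-line of $E^2$ lies in an $E$-line.

For (A4), translations by $G$ let us assume that the three points are $0$, $(u,u^\sigma)$ and $(v,v^\sigma)$. If their plane is not a $\mathcal C$-plane, then $u,v$ are independent over $F$, and so are $u^\sigma,v^\sigma$. For $s,t\in F$, the point $(su+tv,\,su^\sigma+tv^\sigma)$ then lies in $G$ exactly when $s^\sigma=s$ and $t^\sigma=t$. There are four such points.
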